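\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\delta}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\EMPH}[1]{\textbf{\emph{#1}}}

\title{Covering Planar Metrics by Trees: Three Layerings Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \EMPH{tree cover} represents a metric by a few trees: no tree shrinks a distance, and each distance is nearly exact in some tree. Chang, Conroy, Le, Milenkovi\'c, Solomon, and Than (FOCS 2023) proved that every planar metric has a tree cover with distortion $1+\eps$ and $O(\eps^{-3}\log(1/\eps))$ trees. Their proof develops a grid-like decomposition of plane graphs and combines it with hierarchical padded partitions.

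We give a short proof of the same bound. It layers the graph by distance three times, makes one greedy choice, and then builds the trees bottom-up. The only outside fact it uses is that planar graphs have no $K_{3,3}$ minor. The trees have no Steiner vertices, and the same proof gives $O_s(t\,\eps^{-s}\log(1/\eps))$ trees for all $K_{s,t}$-minor-free graphs.
\end{abstract}

\section{Introduction}

Many questions about distances are easy on trees, and tree covers carry the answers over to other metrics. Let $G$ be a connected edge-weighted graph with shortest-path metric $\dist_G$. An edge-weighted tree $T$ with $V(T)\supseteq V(G)$ is \EMPH{dominating} if $\dist_T(u,v)\ge\dist_G(u,v)$ for all $u,v\in V(G)$. An \EMPH{$\alpha$-tree cover} of $G$ is a set of dominating trees that contains, for each pair $u,v\in V(G)$, a tree $T$ with $\dist_T(u,v)\le\alpha\cdot\dist_G(u,v)$. Its \EMPH{size} is the number of trees, and $\alpha$ is its \EMPH{distortion}.

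Covers with distortion $1+\eps$ and size independent of the number of points exist for Euclidean spaces of fixed dimension~\cite{ADMSS95} and for doubling metrics~\cite{BFN22}. For planar graphs, recursion on separators gives sizes that grow with the number of vertices~\cite{GKR01,BFN22}. Chang, Conroy, Le, Milenkovi\'c, Solomon, and Than~\cite{CCL23} removed this dependence, with consequences for distance oracles, emulators, labeling, and routing.

Their proof has several stages. Starting from a plane drawing and the path selection of Busch, LaFortune, and Tirthapura~\cite{BLT14}, they build a hierarchy of \emph{gridtrees}, cluster its columns, and extract a cover with additive error. They then pass to multiplicative error through hierarchical partition families derived from~\cite{KLMN04}. A later proof~\cite{CCL24} handles all minor-free graphs by means of \emph{buffered cop decompositions}; it reuses this last reduction, and its bound is exponential in $1/\eps$.

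\begin{question}\label{q:main}
Is there a direct proof of the planar tree cover theorem that needs no structural decomposition and loses nothing in the number of trees?
\end{question}

\subsection{Our contributions}

\paragraph{Planar graphs.}
We answer Question~\ref{q:main} with a self-contained proof of the main theorem of~\cite{CCL23}.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$, the shortest-path metric of any edge-weighted undirected planar graph has a $(1+\eps)$-tree cover of size $O(\eps^{-3}\log(1/\eps))$.\footnote{As usual, a logarithm in an asymptotic bound is taken to be at least $1$.}
\end{theorem}

\paragraph{Beyond planar graphs.}
Planar graphs have no $K_{3,3}$ minor, and the proof is an induction on one side of this bipartite graph. Theorem~\ref{thm:main} is thus the case $s=t=3$ of the following statement.

\begin{theorem}\label{thm:general}
Let $s\ge1$ and $t\ge2$ be integers, and let $G$ be a connected edge-weighted graph with no $K_{s,t}$ minor. For every $\eps\in(0,1)$, the graph $G$ has a $(1+\eps)$-tree cover of size $t\cdot O(s/\eps)^s\cdot\log(1/\eps)$ in which every tree has vertex set exactly $V(G)$.
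\end{theorem}

Graphs of Euler genus $g$ exclude $K_{3,2g+3}$, so $O((g+1)\,\eps^{-3}\log(1/\eps))$ trees suffice for them. Graphs with no $K_h$ minor exclude $K_{h-1,h-1}$, so $O_h(\eps^{-(h-1)}\log(1/\eps))$ trees suffice for them.

\subsection{Techniques}

As in~\cite{CCL23}, we route each pair of vertices through a star whose center is close to a shortest path between them. A \EMPH{cluster} is a pair $(c,X)$ consisting of a \EMPH{center} $c\in V(G)$ and a set $X\subseteq V(G)$. The set $X$ need not be connected, have small diameter, or contain $c$. A \EMPH{packing} is a collection of clusters whose sets are pairwise disjoint.

\begin{definition}\label{def:family}
A collection of packings is an \EMPH{$(m,\rho)$-capturing family at scale $w$} if, for every path $P$ in $G$ of length at most $mw$, one of the packings has a cluster $(c,X)$ satisfying:
\begin{itemize}
\item \textnormal{[Padding.]} $X$ contains every vertex within distance $w$ of $P$.
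\item \textnormal{[Proximity.]} $\dist_G(c,P)\le\rho w$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:capture}
Let $G$ have no $K_{s,t}$ minor, where $s\ge1$ and $t\ge2$. For every integer $m\ge1$ and every $w>0$, there is an $(m,2s+1)$-capturing family at scale $w$ with at most $3t(m+s+1)^s$ packings.
\end{theorem}

Here is the idea for planar graphs. Given a short path, grow a ball from a fixed root in steps of order $w$, and stop just before it reaches the neighborhood of the path. This neighborhood lies in a band around the ball, and a tail of length $O(w)$ makes it adjacent to the ball. The bands fall into $O(m)$ classes of disjoint bands. Now do the same inside each band. At a total cost of $O(m^2)$, we are left with subproblems in which all the sets to be captured are adjacent to the same two balls.

In such a subproblem, no connected set can be disjoint from and adjacent to three disjoint sets of the family, as this would complete a $K_{3,3}$ minor. A farthest-first greedy choice then hits the whole family with two of its members and two shortest paths. Placing centers along these, with a third layering to keep the clusters disjoint, costs the last factor $O(m)$. The details are in Section~\ref{S:capture}.

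The padding property lets us combine scales directly. The trees built at much smaller scales have height at most $w$, so a cluster that pads a path also contains the roots of all trees that meet the path. It is enough to join these roots by a star. Section~\ref{S:reduction} turns this into the following lemma, which holds for any graph.

\begin{lemma}[Reduction to capturing families]\label{lem:reduction}
Let $\eps\in(0,1)$, $\rho\ge1$, and $m=\lceil(8\rho+12)/\eps\rceil$. Suppose that at every scale $G$ has an $(m,\rho)$-capturing family with at most $N$ packings. Then $G$ has a $(1+\eps)$-tree cover by at most $N\lceil\log_2(2m+2\rho+3)\rceil$ trees, each with vertex set $V(G)$.
\end{lemma}

Theorem~\ref{thm:general} follows from Theorem~\ref{thm:capture} and Lemma~\ref{lem:reduction} with $\rho=2s+1$. For planar graphs we get $m=\lceil68/\eps\rceil$ and at most $9(m+4)^3\lceil\log_2(2m+17)\rceil$ trees, which is Theorem~\ref{thm:main}.

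\subsection{Related work}

Repeated layering, with each round supplying one branch set of a complete bipartite minor, is the method of Klein, Plotkin, and Rao~\cite{KPR93}, who use it to bound the diameter of the final pieces. We position the bands more finely, so that the sets to be captured become branch sets themselves, and we never bound the diameter of a piece. Grouping bands by residue is Baker's shifting technique~\cite{Baker94}, and portals on shortest paths are standard in planar distance oracles~\cite{Thorup04}.

Induction on minor models whose branch sets contain members of a prescribed family appears in structural graph theory~\cite{DHH24}; see the \emph{rich models} of~\cite{HLMR26}. The closest relative of Lemma~\ref{lem:hit} that we know is due to van den Heuvel and Wood~\cite{HW18}. In the absence of a rooted $K_{1,t}$ minor they separate two vertex sets by a few shortest paths, and they deduce a cubic bound on the weak coloring numbers of $K_{3,t}$-minor-free graphs. Bourneuf and Pilipczuk~\cite{BP25} bound a weighted version of these numbers, close in spirit to Theorem~\ref{thm:capture}, by way of cop decompositions.

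Splitting the scales into $O(\log(1/\eps))$ classes is done as in~\cite{BFN22,CCL23}. Bottom-up merging of clusters is also a familiar device. Le, Pham, Than, and Tran~\cite{LPTT26} recently used it to cover minor-free graphs by three trees with constant distortion.

\section{Capturing families for minor-free graphs}\label{S:capture}

In this section we prove Theorem~\ref{thm:capture}. We state an inductive version in Section~\ref{SS:small}, deduce the theorem in Section~\ref{SS:deduce}, and carry out the induction in Sections~\ref{SS:base} and~\ref{SS:step}.

Throughout the paper, $G$ is finite and connected and has positive edge weights.\footnote{Edges of weight zero can be contracted first. The lost vertices are then put back in every tree as leaves at distance zero.} A vertex set $S$ is \EMPH{connected} if it is nonempty and $G[S]$ is connected. Two disjoint sets are \EMPH{adjacent} if an edge joins them. We identify a path with its vertex set when convenient, and we fix an integer $t\ge2$.

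\subsection{Small sets and models}\label{SS:small}

\begin{definition}
For an integer $k\ge1$, a connected set $S$ is \EMPH{$k$-small} if:
\begin{itemize}
\item \textnormal{[Diameter.]} $\dist_{G[S]}(x,y)\le k$ for all $x,y\in S$.
\item \textnormal{[Portals.]} There are at most $k$ vertices, the \EMPH{portals} of $S$, such that every vertex of $S$ is within distance $1$ of a portal in $G$.
\end{itemize}
\end{definition}

A cluster $(c,X)$ \EMPH{$s$-captures} $S$ if $S\subseteq X$ and $\dist_G(c,S)\le s$. A collection of packings $s$-captures $S$ if one of its clusters does. A \EMPH{packing of} a subgraph $H$ is a packing whose sets lie in $V(H)$.

\begin{definition}
Let $H$ be an induced subgraph of $G$, and let $\cS$ be a family of subsets of $V(H)$. An \EMPH{$\cS$-model of $K_{s,t}$} in $H$ consists of pairwise disjoint connected sets $A_1,\dots,A_s,B_1,\dots,B_t\subseteq V(H)$ such that every $A_i$ is adjacent to every $B_j$, and every $B_j$ contains a member of $\cS$.
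\end{definition}

\begin{lemma}\label{lem:induction}
Let $s,k\ge1$ be integers, let $H$ be an induced subgraph of $G$, and let $\cS$ be a family of $k$-small subsets of $V(H)$. If $H$ has no $\cS$-model of $K_{s,t}$, then some collection of at most $3t(k+s)^s$ packings of $H$ $s$-captures every member of $\cS$.
\end{lemma}

\subsection{Proving Theorem~\ref{thm:capture}}\label{SS:deduce}

\begin{proof}[Proof of Theorem~\ref{thm:capture}, assuming Lemma~\ref{lem:induction}]
Rescale the weights so that $w=1/2$. For a path $P$ of length at most $m/2$, let $S_P$ be the set of vertices within distance $1/2$ of $P$. A shortest path from a vertex of $S_P$ to $P$ stays in $S_P$, so $G[S_P]$ has diameter at most $m/2+1$. Split the vertices of $P$ into at most $m+1$ subpaths of length less than $1/2$, and choose one portal in each. This shows that $S_P$ is $(m+1)$-small.

Since $G$ has no $K_{s,t}$ minor, Lemma~\ref{lem:induction} applies to $H=G$ and the family of all sets $S_P$, with $k=m+1$. A cluster $(c,X)$ that $s$-captures $S_P$ satisfies $S_P\subseteq X$ and $\dist_G(c,P)\le s+1/2=(2s+1)w$.
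\end{proof}

\subsection{The base case: farthest set first}\label{SS:base}

\begin{lemma}\label{lem:hit}
Let $H$ be a connected induced subgraph of $G$, let $r\in V(H)$, and let $\cS$ be a family of connected subsets of $V(H)$. Suppose that $H$ has no $\cS$-model of $K_{1,t}$. Then for some $q<t$ there are $S_1,\dots,S_q\in\cS$ and shortest paths $Q_1,\dots,Q_q$ of $H$ starting at $r$ such that $\bigcup_{j\le q}(S_j\cup Q_j)$ meets every member of $\cS$.
\end{lemma}

\begin{proof}
For $j=1,2,\dots$, consider the members of $\cS$ that are disjoint from $\bigcup_{i<j}(S_i\cup Q_i)$, and stop if there are none. Otherwise let $S_j$ be one that maximizes $d_j:=\dist_H(r,S_j)$, and let $Q_j$ be a shortest path in $H$ from $r$ to $S_j$.

Suppose that $S_t$ gets defined. The sets $S_1,\dots,S_t$ are pairwise disjoint, and $d_1\ge\dots\ge d_t$. Also $d_t>0$, because $S_t$ avoids $Q_1$, which contains $r$. Let $Q_j^-$ be $Q_j$ without its last vertex. For $i>j$, the path $Q_j^-$ avoids $S_i$ by the choice of $S_i$. For $i\le j$, it avoids $S_i$ because its vertices are at distance less than $d_j\le d_i$ from $r$.

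Hence $A=Q_1^-\cup\dots\cup Q_t^-$ is disjoint from every $S_j$. It is connected through $r$, and the last edge of $Q_j$ joins it to $S_j$. So $A,S_1,\dots,S_t$ form an $\cS$-model of $K_{1,t}$, a contradiction.
\end{proof}

\begin{observation}\label{obs:merge}
Suppose that several vertex-disjoint subgraphs each have a list of at most $N$ packings. Taking the union of the $a$-th packings, for each $a\le N$, puts all their clusters into $N$ packings.
\end{observation}

We now prove Lemma~\ref{lem:induction} by induction on $s$, for all $k$, $H$, and $\cS$ at once. Every member of $\cS$ lies in one component of $H$, so by Observation~\ref{obs:merge} we may assume that $H$ is connected. Fix $r\in V(H)$, and write $f(x)=\dist_H(r,x)$ for $x\in V(H)$. Since $H$ is induced, the diameter property gives
\begin{equation}\label{eq:spread}
|f(x)-f(y)|\le k\qquad\text{whenever $x,y\in S$ and $S\in\cS$.}
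\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:induction} for $s=1$]
Take $S_1,\dots,S_q$ and $Q_1,\dots,Q_q$ from Lemma~\ref{lem:hit}, and fix $j\le q$.

\smallskip\noindent\textbf{Members that meet $S_j$.}
For each portal $c$ of $S_j$, form the packing whose only cluster is $(c,V(H))$. These at most $k$ packings $1$-capture every member of $\cS$ that meets $S_j$.

\smallskip\noindent\textbf{Members that meet $Q_j$.}
For each value $i$ that $\lfloor f\rfloor$ takes on $Q_j$, choose $c_i\in Q_j$ with $\lfloor f(c_i)\rfloor=i$, and let
\[
X_i=\{x\in V(H): i-k\le f(x)<i+k+1\}.
\]
Grouping the clusters $(c_i,X_i)$ by $i\bmod(2k+1)$ gives $2k+1$ packings. Suppose that $S\in\cS$ contains a vertex $p$ of $Q_j$, and let $i=\lfloor f(p)\rfloor$. Then $S\subseteq X_i$ by~\eqref{eq:spread}. As $Q_j$ is a shortest path from $r$, we also have $\dist_G(c_i,p)\le|f(c_i)-f(p)|<1$. So $(c_i,X_i)$ $1$-captures $S$.

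\smallskip
Altogether we used at most $q(3k+1)\le3t(k+1)$ packings.
\end{proof}

\subsection{The inductive step: removing a ball}\label{SS:step}

\begin{proof}[Proof of Lemma~\ref{lem:induction} for $s\ge2$]
The single packing $\{(r,V(H))\}$ handles all members of $\cS$ that contain $r$. For each integer $i\ge0$, define a ball and the band around it:
\[
D_i=\{x\in V(H):f(x)\le i\},\qquad H_i=H[\{x:i<f(x)\le i+k+1\}].
\]
The ball $D_i$ is connected and disjoint from $H_i$.

\smallskip\noindent\textbf{Adding tails.}
Let $S\in\cS$ with $r\notin S$. Take a shortest path $Q$ in $H$ from $r$ to $S$, ending at $p\in S$. The \EMPH{level} of $S$ is the integer $i\ge0$ with $i<f(p)\le i+1$. Define
\[
S^+=S\cup(Q\setminus D_i).
\]
The tail $Q\setminus D_i$ is a path of length less than $1$ that ends at $p$, and the vertex before it on $Q$ belongs to $D_i$. Therefore $S^+$ is adjacent to $D_i$, and it is $(k+1)$-small, with $p$ as an extra portal. Since $p$ minimizes $f$ on $S$, inequality~\eqref{eq:spread} shows that $S^+$ lies in $H_i$.

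\smallskip\noindent\textbf{Recursing on the bands.}
Let $\cS_i$ be the family of sets $S^+$ for which $S$ has level $i$. The band $H_i$ has no $\cS_i$-model of $K_{s-1,t}$. Indeed, each set $B_j$ of such a model would contain some $S^+$, so it would contain a member of $\cS$ and be adjacent to $D_i$. Adding $A_s=D_i$ would then give an $\cS$-model of $K_{s,t}$ in $H$.

By induction, at most $3t(k+s)^{s-1}$ packings of $H_i$ suffice to $(s-1)$-capture every member of $\cS_i$. A cluster that $(s-1)$-captures $S^+$ also $s$-captures $S$, because $S\subseteq S^+$ and every vertex of $S^+$ is within distance $1$ of $S$. Bands whose indices are congruent modulo $k+1$ are disjoint, so Observation~\ref{obs:merge} applies to each residue class. The total number of packings is at most
\[
1+(k+1)\cdot3t(k+s)^{s-1}\le3t(k+s)^s.\qedhere
\]
\end{proof}

\section{Constructing tree covers from capturing families}\label{S:reduction}

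It remains to prove Lemma~\ref{lem:reduction}.

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Set $R=m+\rho+1$ and $\ell=\lceil\log_2(2R+1)\rceil$. Let $J$ be the finite set of integers $j$ such that $m2^{j-1}<\dist_G(u,v)\le m2^j$ for some pair $u,v$. For each $j\in J$, fix an $(m,\rho)$-capturing family $\mathcal P_{j,1},\dots,\mathcal P_{j,N}$ at scale $2^j$, adding empty packings if necessary.

\smallskip\noindent\textbf{Construction.}
We build a tree $T_{a,b}$ for each $a\in\{1,\dots,N\}$ and $b\in\{0,\dots,\ell-1\}$. Every edge $xy$ that we create has weight $\dist_G(x,y)$, so the trees are dominating by the triangle inequality.

Start with the forest on $V(G)$ in which every vertex is an isolated root. Go through the indices $j\in J$ with $j\equiv b\pmod\ell$ in increasing order. In \EMPH{round $j$}, put $w=2^j$ and do the following for every cluster $(c,X)\in\mathcal P_{j,a}$:
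\begin{quote}
Let $Y$ be the set of current roots that lie in $X$ and are within distance $Rw$ of $c$ in $G$. If $Y$ is nonempty, choose $y\in Y$ closest to $c$, and make $y$ the parent of all other vertices of $Y$.
\end{quote}
The sets $Y$ in one round are disjoint, so the result is again a rooted forest. After the last round, make one root the parent of all remaining roots. This is $T_{a,b}$.

\smallskip\noindent\textbf{Height guarantee.}
At the start of round $j$, every vertex is within distance $w=2^j$ of its root in the forest, and hence also in $G$. This is clear for the first round. Round $j$ extends each path to a root by at most one edge, of weight at most $2Rw$. The height thus becomes at most $(2R+1)w\le2^{j+\ell}$, and the next round has index at least $j+\ell$.

\smallskip\noindent\textbf{Distortion guarantee.}
Let $P$ be a shortest path in $G$ between distinct vertices $u$ and $v$. Choose $j\in J$ so that $w=2^j$ satisfies $mw/2<\dist_G(u,v)\le mw$. Some packing $\mathcal P_{j,a}$ has a cluster $(c,X)$ with the padding and proximity properties for $P$. Fix $p\in P$ with $\dist_G(c,p)\le\rho w$, and let $T=T_{a,b}$ for $b=j\bmod\ell$.

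Let $u',v',p'$ be the roots of $u,v,p$ at the start of round $j$ in the construction of $T$. They are within distance $w$ of $P$, so they lie in $X$ by padding. They are also within distance $w+mw+\rho w=Rw$ of $c$. Hence all three belong to the set $Y$ of this cluster. The chosen vertex $y$ is at least as close to $c$ as $p'$ is, so
\[
\dist_G(p,y)\le\dist_G(p,c)+\dist_G(c,p')\le(2\rho+1)w.
\]
Either $u'=y$ or $u'y$ is an edge of $T$. In both cases,
\[
\dist_T(u,y)\le w+\dist_G(u',y)\le2w+\dist_G(u,p)+\dist_G(p,y)\le\dist_G(u,p)+(2\rho+3)w.
\]
The same bound holds with $v$ in place of $u$. Since $p$ lies on $P$ and $w<2\dist_G(u,v)/m$, adding the two bounds gives
\[
\dist_T(u,v)\le\dist_G(u,v)+(4\rho+6)w\le\Bigl(1+\frac{8\rho+12}{m}\Bigr)\dist_G(u,v)\le(1+\eps)\,\dist_G(u,v).\qedhere
\]
\end{proof}

This completes the proofs of Theorems~\ref{thm:general} and~\ref{thm:main}.

{\small
\begin{thebibliography}{99}

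\bibitem{ADMSS95}
S.~Arya, G.~Das, D.~M. Mount, J.~S. Salowe, and M.~Smid.
Euclidean spanners: short, thin, and lanky.
In \emph{STOC}, 1995.

\bibitem{Baker94}
B.~S. Baker.
Approximation algorithms for NP-complete problems on planar graphs.
\emph{J. ACM}, 41(1), 1994.

\bibitem{BFN22}
Y.~Bartal, N.~Fandina, and O.~Neiman.
Covering metric spaces by few trees.
\emph{J. Comput. Syst. Sci.}, 130, 2022.

\bibitem{BP25}
R.~Bourneuf and M.~Pilipczuk.
Bounding $\eps$-scatter dimension via metric sparsity.
In \emph{SODA}, 2025. arXiv:2410.10191.

\bibitem{BLT14}
C.~Busch, R.~LaFortune, and S.~Tirthapura.
Sparse covers for planar graphs and graphs that exclude a fixed minor.
\emph{Algorithmica}, 69(3), 2014.

\bibitem{CCL23}
H.-C. Chang, J.~Conroy, H.~Le, L.~Milenkovi\'c, S.~Solomon, and C.~Than.
Covering planar metrics (and beyond): $O(1)$ trees suffice.
In \emph{FOCS}, 2023. arXiv:2306.06215.

\bibitem{CCL24}
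H.-C. Chang, J.~Conroy, H.~Le, L.~Milenkovi\'c, S.~Solomon, and C.~Than.
Shortcut partitions in minor-free graphs: Steiner point removal, distance oracles, tree covers, and more.
In \emph{SODA}, 2024. arXiv:2308.00555.

\bibitem{DHH24}
V.~Dujmovi\'c, R.~Hickingbotham, J.~Hodor, G.~Joret, H.~La, P.~Micek, P.~Morin, C.~Rambaud, and D.~R. Wood.
The grid-minor theorem revisited.
In \emph{SODA}, 2024.

\bibitem{GKR01}
A.~Gupta, A.~Kumar, and R.~Rastogi.
Traveling with a Pez dispenser (or, routing issues in MPLS).
In \emph{FOCS}, 2001.

\bibitem{HW18}
J.~van den Heuvel and D.~R. Wood.
Improper colourings inspired by Hadwiger's conjecture.
\emph{J. London Math. Soc.}, 98(1), 2018.

\bibitem{HLMR26}
J.~Hodor, H.~La, P.~Micek, and C.~Rambaud.
Centered colorings and weak coloring numbers in minor-closed graph classes.
arXiv:2603.13097, 2026.

\bibitem{KPR93}
P.~Klein, S.~A. Plotkin, and S.~Rao.
Excluded minors, network decomposition, and multicommodity flow.
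In \emph{STOC}, 1993.

\bibitem{KLMN04}
R.~Krauthgamer, J.~R. Lee, M.~Mendel, and A.~Naor.
Measured descent: a new embedding method for finite metrics.
In \emph{FOCS}, 2004.

\bibitem{LPTT26}
H.~Le, H.~Pham, C.~Than, and T.~Tran.
Three trees suffice for a constant stretch in minor-free graphs.
arXiv:2608.13508, 2026.

\bibitem{Thorup04}
M.~Thorup.
Compact oracles for reachability and approximate distances in planar digraphs.
\emph{J. ACM}, 51(6), 2004.

\end{thebibliography}
}

\end{document}
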